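# Semi-factorial models by a pigeonhole argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pépin proved that a proper, geometrically normal scheme over a discretely valued field has a proper flat model to which all its line bundles extend. We give a short proof that uses neither Néron models nor the flattening theorem of Raynaud and Gruson. Their place is taken by the descending chain condition in a module of finite length and a translation-invariant measure on the abstract group $\operatorname{Pic}^0$.

## 1. Introduction

Let $R$ be any discrete valuation ring, with uniformizer $\pi$, fraction field $K$, residue field $k$ and strict henselization $R^{sh}$. **Throughout, $X$ is a proper flat $R$-scheme whose generic fibre $X_K$ is geometrically normal.**

A *model* is a proper flat $R$-scheme $Y$ with generic fibre $X_K$. It is *semi-factorial* if $\operatorname{Pic}(Y)\to\operatorname{Pic}(X_K)$ is surjective. One model *dominates* another if it maps to it by a morphism extending the identity of $X_K$. A model dominating a semi-factorial model is semi-factorial.

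An *intermediate ring* is a discrete valuation ring $R'$ with local inclusions $R\subset R'\subset R^{sh}$. An extension of discrete valuation rings $R\subset R'$ has *index one* if $\pi$ is a uniformizer of $R'$ and the residue extension $k'/k$ is separable, not necessarily algebraic. Intermediate rings have index one.

**Theorem A** (Pépin [P, Théorème 2.6]). *Let $R'$ be an intermediate ring. There is a blow-up $X'\to X$, centred in the special fibre, such that $X'_{R'}$ is semi-factorial. The normalization $\widetilde X$ of $X'$ is a proper flat model, and $\widetilde X_{R'}$ is normal and semi-factorial.*

With Nagata's compactification theorem, this gives a normal semi-factorial model of every proper geometrically normal $K$-scheme. We also recover Pépin's refinements [P, 2.7, 2.12, 2.16].

**Theorem B.** *(i) One blow-up $X'$ satisfies the conclusions of Theorem A simultaneously for finitely many prescribed intermediate rings and for all strictly henselian extensions of index one.*

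*(ii) Its centre can moreover be taken disjoint from the regular locus of $X$.*

In (i), Pépin also assumes that the extension of fraction fields is separable. We do not need this.

### Previous work

Regular models are semi-factorial, so a semi-factorial model exists whenever resolution of singularities is available. Explicit semi-factorial models were given by Orecchia [O] for nodal curves and by Kass [Ka] for certain Jacobians.

The only general proof I know is Pépin's [P]; see also his survey [P2]. Besides the facts (1) and (2) below, it rests on two substantial steps.

- It builds a smooth parameter space over $R$ from the Néron model, locally of finite type, of a semi-abelian rigidified Picard variety. This also uses the finite generation of the component group of that model.
- It extends the universal line bundle over this parameter space after a blow-up of $X$. This takes two applications of the flattening theorem [RG, 5.2.2], an elimination of embedded components in fibres, and an invertibility criterion based on reflexive modules.

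### What is new

The new proof omits both steps. The universal bundle is never extended to a line bundle.

We attach to each $L\in\operatorname{Pic}^0(X_K)$ an ideal $J_L$ whose blow-up makes $L$ extend. Sums of these ideals satisfy the descending chain condition. We blow up a sum that is minimal among those taken over sets of positive measure. By minimality, a fixed positive proportion of the bundles then extends near any given finite set of points. This forces a subgroup of finite index to extend everywhere, and only finitely many generators remain to be treated.

The central argument is Proposition 6, and Theorem A is complete at the end of §5. Theorem B is proved in §6. Néron's smoothening process is used only for B(ii).

### Results used

Apart from standard commutative algebra, descent and properties of blow-ups, Theorem A uses three results.

1. The Picard scheme $P$ of $X_K$ exists [BLR, 8.2/3]. Its identity component $P^0$ is proper [G, 2.1(ii)], hence projective, since algebraic groups are quasi-projective. If $X_K$ is connected and has a rational point, then $P(B)=\operatorname{Pic}(X_K\times B)/\operatorname{Pic}(B)$ for every $K$-scheme $B$, so there is a Poincaré bundle [BLR, 8.1/4].
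2. The group $P(\overline K)/P^0(\overline K)$ is finitely generated [SGA6, XIII 5.1].
3. Every abelian group $G$ has a translation-invariant, finitely additive probability measure defined on all its subsets [vN].

For (3), take a finite set $E\subset G$ and the law of $\sum_{g\in E}a_g g$, with the $a_g$ independent and uniform in $\{1,\dots,n\}$. Any cluster point of these laws in the compact space $[0,1]^{2^G}$, as $E$ and $n$ grow, is such a measure.

## 2. Three elementary lemmas

Call a coherent ideal *admissible* if it contains a power of $\pi$. The blow-up of a model in an admissible ideal is a model.

Let $Y$ be flat and of finite type over $R$, and let $M$ be a coherent sheaf on $Y$ with $M_K$ invertible. Write $\operatorname{Fit}(M)$ for its first Fitting ideal, generated locally by the $(n-1)$-minors of a presentation with $n$ generators. It commutes with arbitrary pull-back. It is the unit ideal on $Y_K$, hence admissible. The following lemma goes back to Lipman [L].

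**Lemma 1.** *If $\operatorname{Fit}(M)$ is invertible, then the quotient of $M$ by its $\pi$-power torsion is a line bundle extending $M_K$.*

*Proof.* Work over a local ring $A$ of $Y$, with generators $e_1,\dots,e_n$ of $M$. One minor $\delta$ generates $\operatorname{Fit}(M)$. Say it is formed from the coefficients of $e_1,\dots,e_{n-1}$ in $n-1$ relations. Since $\delta$ divides all the other minors, Cramer's rule gives $\delta e_i=\delta a_ie_n$ with $a_i\in A$. As $\delta$ divides a power of $\pi$, the quotient is generated by $e_n$, so it has the form $A/\mathfrak a$. It is invertible after inverting $\pi$. Thus $\mathfrak a[1/\pi]=0$, and $\mathfrak a=0$ by flatness. ∎

The next lemma is routine. As in [P, 2.11], part (a) is proved by passing to the completion.

**Lemma 2.** *Let $Y$ be a model and let $R'/R$ have index one.*

*(a) The normalization of $Y$ is finite over $Y$, and so is a model.*

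*(b) A point of the special fibre of $Y_{R'}$ is regular on $Y_{R'}$ if and only if its image is regular on $Y$. If $Y$ is normal, so is $Y_{R'}$.*

*Proof.* (a) Let $\operatorname{Spec}A\subset Y$ be open. The normalization $B$ of $A$ lies in the normal ring $A[1/\pi]$. Hence $B\otimes_R\widehat R$ is integral over $A\otimes_R\widehat R$ and lies in the reduced ring $(A\otimes_R\widehat R)[1/\pi]$. Since $\widehat R$ is excellent, $B\otimes_R\widehat R$ is finite over $A\otimes_R\widehat R$. By faithful flatness, $B$ is finite over $A$.

(b) The map $Y_{R'}\to Y$ is flat. Its fibre over $y\in Y_k$ is $\operatorname{Spec}(\kappa(y)\otimes_kk')$, which is regular because $k'/k$ is separable. This gives the first assertion [M, 23.7].

By Serre's criterion, a noetherian scheme is normal exactly when its points of depth at most $1$ are regular. The generic fibre of $Y_{R'}$ is normal by hypothesis. A point of depth at most $1$ lying in the special fibre maps to a point of depth at most $1$, by flatness. If $Y$ is normal, the first assertion shows that it is regular. ∎

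For an admissible ideal $I$ on $X$, let $X[I]$ denote the **normalized blow-up** of $I$. It is a normal model. Any normal model over $X$ on which $I$ becomes invertible dominates $X[I]$. A factor of an invertible ideal is invertible, so $X[IJ]$ dominates both $X[I]$ and $X[J]$.

Let $F$ be a finite set of points of a model $Y$. A line bundle on $X_K$ *extends near $F$* if it extends to a line bundle on some open set containing $X_K\cup F$.

**Lemma 3.** *Let $Y$ be a normal model. A line bundle $L$ on $X_K$ that extends near every finite subset of $Y$ extends to $Y$.*

*Proof.* Let $D$ be the closure in $Y$ of a Weil divisor representing $L$. Call a Weil divisor *vertical* if it is supported in $Y_k$. Then $L$ extends to an open set $W\supset X_K$ exactly when $D+E$ is Cartier on $W$ for some vertical $E$.

Let $\Delta$ be the finitely generated group spanned by $D$ and the vertical divisors. For finite $F\subset Y$, let $\Delta_F\subset\Delta$ be the subgroup of divisors that are Cartier at every point of $F$. Let $W_F$ be the set of points at which all members of $\Delta_F$ are Cartier.

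The set $W_F$ is open, because $\Delta_F$ is finitely generated. It contains $F$ and increases with $F$. As $Y$ is noetherian, some $W_F$ is maximal, and then $W_F=Y$. For this $F$, the hypothesis gives a vertical $E$ with $D+E\in\Delta_F$. This divisor is Cartier everywhere. ∎

## 3. A chain condition

Let $G\subset\operatorname{Pic}(X_K)$ be the inverse image of $P^0(K)$. By (2), the group $\operatorname{Pic}(X_K)/G$ is finitely generated.

**Lemma 4.** *There are a projective $K$-scheme $Z$ and a line bundle $\mathcal P$ on $X_K\times Z$ such that every $L\in G$ is isomorphic to $\mathcal P_z$ for some $z\in Z(K)$.*

*Proof.* If $X_K$ is connected and has a rational point, take $Z=P^0$. In general we use a projective variant of Raynaud's rigidification [R, §2].

Choose a finite closed subscheme $x\subset X_K$ meeting every connected component. It then meets every geometric component. For a $K$-scheme $B$, let $Z(B)$ be the set of isomorphism classes of pairs $(L,s)$, where:

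- $L$ is a line bundle on $X_K\times B$ with class in $P^0(B)$;
- $s$ is a section of $L|_{x\times B}$ whose restriction to $x_b\cap C$ is nonzero, for each geometric point $b$ of $B$ and each connected component $C$ of the fibre over $b$.

The smooth locus of $X_K$ is dense. So there is a finite Galois extension $K_1/K$ such that each connected component $X_i$ of $X_{K_1}$ has a rational point. Let $\mathcal P_i$ be a Poincaré bundle on $X_i\times P_i^0$, where $P_i$ is the Picard scheme of $X_i$. Restrict it to $(x_{K_1}\cap X_i)\times P_i^0$ and push forward, obtaining a vector bundle $V_i$ on $P_i^0$.

Over a $K_1$-scheme $B$, the bundle $L$ is given on $X_i\times B$ by $(1\times f_i)^*\mathcal P_i\otimes N_i$, for a unique $f_i:B\to P_i^0$ and a line bundle $N_i$ on $B$. The section $s$ amounts to subbundle inclusions $N_i^{-1}\hookrightarrow f_i^*V_i$. In particular, pairs have no nontrivial automorphisms, so $Z$ is an étale sheaf. Moreover, $Z_{K_1}$ is the product of the projective bundles of lines in the $V_i$.

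By Galois descent, $Z$ is a projective $K$-scheme. Let $\mathcal P$ come from its universal pair. Every $L\in G$ is trivial on the finite scheme $x$, so it occurs in a pair over $K$. ∎

**Lemma 5.** *One can choose coherent extensions $M_L$ on $X$ of the bundles $L\in G$ so that the admissible ideals*
$$J_\Sigma=\sum_{L\in\Sigma}J_L,\qquad J_L=\operatorname{Fit}(M_L),\qquad \emptyset\ne\Sigma\subset G,$$
*satisfy the descending chain condition.*

*Proof.* Let $\mathcal Z$ be the closure of $Z$ in a projective space over $R$. Then $\mathcal Z(R)=Z(K)$. Extend $\mathcal P$ to any coherent sheaf $\mathcal M$ on $X\times_R\mathcal Z$, and choose $N$ with $\pi^N\in\operatorname{Fit}(\mathcal M)$. For $L\in G$, choose $z\in\mathcal Z(R)$ giving $L$ and put $M_L=(1\times z)^*\mathcal M$. Every $J_L$ contains $\pi^N$.

It suffices to check the chain condition on each member $\operatorname{Spec}A$ of a finite affine cover of $X$. Cover $\mathcal Z$ by finitely many affine opens $\operatorname{Spec}B$. In each ring $A\otimes_RB$, choose finitely many generators $\sum a_i\otimes b_i$ of $\operatorname{Fit}(\mathcal M)$. Let $V\subset A$ be the $R$-module spanned by the finitely many $a_i$ that occur.

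Since $R$ is local, each $z\in\mathcal Z(R)$ factors through one of the $\operatorname{Spec}B$. Thus $J_L(A)$ is generated by elements $\sum b_i(z)a_i$ of $V$. It follows that $J_\Sigma(A)$ is generated by its intersection with $V$, and
$$\pi^NV\subset J_\Sigma(A)\cap V\subset V.$$
The module $V/\pi^NV$ has finite length, which proves the lemma. ∎

## 4. The main argument

**Proposition 6.** *There is an admissible ideal on $X$ whose normalized blow-up is semi-factorial.*

*Proof.* Fix an invariant measure $\mu$ on $G$, as in (3). By Lemma 5, among the sets $\Sigma\subset G$ with $\mu(\Sigma)>0$ we can choose one for which $J_\Sigma$ is minimal. Put $I=J_\Sigma$ and $Y=X[I]$.

*Step 1: at each point, almost every $J_L$ with $L\in\Sigma$ is invertible.* For $y\in Y$ put
$$\Sigma_y=\{L\in\Sigma:\ J_L\mathcal O_{Y,y}\ne I\mathcal O_{Y,y}\}.$$
The ideal $I\mathcal O_{Y,y}$ is free of rank one, so all its proper submodules lie in $\mathfrak m_yI\mathcal O_{Y,y}$. If $\Sigma_y$ is nonempty, it follows that $J_{\Sigma_y}\subsetneq I$. By minimality, $\mu(\Sigma_y)=0$.

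*Step 2: a subgroup of finite index extends to $Y$.* For finite $F\subset Y$, let $G_F\subset G$ be the subgroup of bundles that extend near $F$. If $L\in\Sigma\setminus\bigcup_{y\in F}\Sigma_y$, then $J_L\mathcal O_Y$ equals the invertible ideal $I\mathcal O_Y$ on an open set containing $X_K\cup F$. Lemma 1 gives $L\in G_F$. Hence $\mu(G_F)\ge\mu(\Sigma)$. The cosets of $G_F$ are disjoint and have equal measure, so
$$[G:G_F]\le 1/\mu(\Sigma).$$

This bound does not depend on $F$. Choose $F_0$ for which the index is largest, and put $H=G_{F_0}$. For every finite $F$, the inclusion $G_{F_0\cup F}\subset H$ must be an equality, so $H\subset G_F$. By Lemma 3, every element of $H$ extends to $Y$.

*Step 3: the remaining generators.* The group $\operatorname{Pic}(X_K)/H$ is finitely generated, say by $L_1,\dots,L_r$. Choose coherent extensions $M_i$ of the $L_i$ on $X$. The model
$$X[\,I\cdot\operatorname{Fit}(M_1)\cdots\operatorname{Fit}(M_r)\,]$$
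dominates $Y$, so all of $H$ extends to it. Each $L_i$ extends to it by Lemma 1. It is therefore semi-factorial. ∎

## 5. Proof of Theorem A

Proposition 6 holds over every discrete valuation ring. It remains to bring an ideal on $X_{R'}$ down to $X$. We use the usual proof of Galois descent for subspaces.

**Lemma 7.** *Let $R'/R$ have index one. Let a group $\Gamma$ act on $R'$ by $R$-automorphisms, with $(k')^\Gamma=k$. Then every $\Gamma$-stable admissible ideal $I'$ on $X_{R'}$ is the extension of an admissible ideal on $X$.*

*Proof.* On an affine open $\operatorname{Spec}A\subset X$, put $I=I'\cap A$. These ideals commute with localization and define an admissible ideal on $X$. Put $Q=A/I$, and let $N$ be the image of $I'$ in $Q\otimes_RR'$. Then $N\cap Q=0$, and we must show that $N=0$.

Suppose $N\neq0$. Since $N$ is killed by a power of $\pi$, its submodule $N[\pi]$ killed by $\pi$ is nonzero. By flatness, it is a $\Gamma$-stable $k'$-subspace of $Q[\pi]\otimes_kk'$.

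Fix a $k$-basis of $Q[\pi]$. Choose a nonzero $v\in N[\pi]$ with as few nonzero coordinates as possible, scaled so that one of them is $1$. For $\sigma\in\Gamma$, the vector $\sigma v-v$ has fewer nonzero coordinates, so it vanishes. Thus $v$ has coordinates in $k$ and lies in $N\cap Q$, a contradiction. ∎

**Lemma 8.** *Let $R'$ be an intermediate ring and $I'$ an admissible ideal on $X_{R'}$. There is an admissible ideal $I$ on $X$ such that $X[I]_{R'}$ dominates $X_{R'}[I']$.*

*Proof.* The group $\operatorname{Gal}(k^{sep}/k)$ acts on $R^{sh}$ with finite orbits, because $R^{sh}$ is algebraic over $R$. Hence the coherent ideal $I'\mathcal O_{X_{R^{sh}}}$ has finitely many conjugates. By Lemma 7, their product is the extension of an admissible ideal $I$ on $X$.

On $X[I]_{R^{sh}}$ this product becomes invertible, and so does each factor. By faithful flatness, $I'$ becomes invertible on $X[I]_{R'}$. This scheme is normal by Lemma 2, so it dominates $X_{R'}[I']$. ∎

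*Proof of Theorem A.* Proposition 6 over $R'$ and Lemma 8 give an admissible ideal $I$ on $X$ such that $X[I]_{R'}$ is semi-factorial. We now dominate $X[I]$ by an ordinary blow-up.

Let $X_1$ be the blow-up of $I$. By Lemma 2, $X[I]=\operatorname{Spec}\mathcal B$ for a coherent $\mathcal O_{X_1}$-algebra $\mathcal B$. Let $X'\to X_1$ be the blow-up of $\operatorname{Fit}(\mathcal B)$. By Lemma 1, the pull-back of $\mathcal B$ modulo $\pi$-power torsion is an algebra that is locally free of rank one. It therefore equals $\mathcal O_{X'}$, and so $X'$ dominates $X[I]$.

A composite of two blow-ups centred outside an open set is a blow-up centred outside that set. This is the elementary lemma [RG, 5.1.4]. Thus $X'\to X$ is a blow-up centred in the special fibre.

By Lemma 2, $\widetilde X$ is a model and $\widetilde X_{R'}$ is normal. Both $X'_{R'}$ and $\widetilde X_{R'}$ dominate $X[I]_{R'}$, so both are semi-factorial. ∎

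## 6. The refinements

**Proposition 9.** *If $k$ is separably closed, there is an admissible ideal $I$ on $X$ such that $X[I]_{R'}$ is semi-factorial for every extension $R'/R$ of index one.*

*Proof.* All extensions below have index one over $R$. Their residue fields are regular field extensions of $k$, so tensoring with them over $k$ preserves integrality.

*Step 1: composita.* Given a family of extensions $R_j$, put $C=\bigotimes_RR_j$. This ring is flat over $R$, and $C/\pi C=\bigotimes_kk_j$ is a domain whose fraction field is separable over $k$. In the local ring
$$C_{(\pi)}\Big/\bigcap_n\pi^nC_{(\pi)},$$
the element $\pi$ is not nilpotent, and every nonzero element is a unit times a power of $\pi$. So this ring is a discrete valuation ring of index one over $R$, containing every $R_j$. Call it their *compositum*. Each of its elements involves only finitely many factors.

*Step 2: if $Y$ is a normal model, $R\subset R'\subset R''$, and $Y_{R''}$ is semi-factorial, then so is $Y_{R'}$.* Both schemes are normal, and $p:Y_{R''}\to Y_{R'}$ is faithfully flat. The reduced irreducible components of $Y_k$ stay integral over both residue fields. Hence every vertical divisor on $Y_{R''}$ is the pull-back of one on $Y_{R'}$.

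Let $D$ be a Weil divisor on $Y_{R'}$ that is Cartier on the generic fibre. Then $p^*(D+E)$ is Cartier for some vertical $E$. Flat pull-back preserves reflexive sheaves, so $p^*\mathcal O(D+E)=\mathcal O(p^*(D+E))$. By faithful flatness, $D+E$ is Cartier.

*Step 3: one extension suffices.* For each admissible ideal $I$ on $X$ that fails the proposition, choose an extension witnessing the failure. Let $R'$ be the compositum of these extensions. By Step 2, it suffices to find $I$ such that $X[I]$ becomes semi-factorial over one extension containing $R'$.

*Step 4: symmetry.* Let $R_\infty$ be the compositum of copies of $R'$ indexed by the positive integers. Proposition 6 gives an admissible ideal $I_1$ on $X_{R_\infty}$ whose normalized blow-up is semi-factorial. Its generators over a finite affine cover of $X$ involve only the first $d$ factors, for some $d\geq1$.

Divide the factors into consecutive blocks of length $d$, and let $\Gamma$ be the group of permutations of the blocks. Moving the first block to the $j$-th carries $I_1$ to an ideal $I_j$, whose normalized blow-up is also semi-factorial. We have $\sigma I_j=I_{\sigma(j)}$ for $\sigma\in\Gamma$.

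The fixed field of $\Gamma$ in the residue field of $R_\infty$ is $k$. Indeed, a fixed element lies in the subfields generated by two disjoint finite sets of blocks, and these subfields are linearly disjoint over $k$. By Lemma 7, $I_\infty=\sum_jI_j$ is the extension of an admissible ideal $I$ on $X$.

By noetherianity, $I_\infty=I_1+\dots+I_m$ for some $m$. By symmetry, it is the sum of the $I_j$ over *any* $m$ distinct indices. On the normal scheme $Y=X[I]_{R_\infty}$, the ideal $I_\infty$ becomes invertible. Therefore, at each $y\in Y$,
$$I_j\mathcal O_{Y,y}=I_\infty\mathcal O_{Y,y}\quad\text{for all but at most }m-1\text{ indices }j.$$

Given a finite set $F\subset Y$, some $I_j$ is thus invertible on an open set containing $F$ and the generic fibre. That open set maps to the semi-factorial model $X_{R_\infty}[I_j]$. So every line bundle on the generic fibre extends near $F$. By Lemma 3, $Y$ is semi-factorial. ∎

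*Proof of Theorem B.* (i) A strictly henselian extension of index one of $R$ is also an extension of index one of $R^{sh}$. Proposition 9 over $R^{sh}$, followed by Lemma 8, gives one ideal on $X$ that works for all of them. Multiply it by the ideals found in §5 for the prescribed intermediate rings, and finish as in the proof of Theorem A.

(ii) Consider the property of an admissible ideal of being the unit ideal at every regular point. It is preserved by sums, products and automorphisms. By Lemma 2(b), it holds after an extension of index one if and only if it holds before. So it passes through the constructions of Lemma 8 and Proposition 9, and we need only secure it in Proposition 6.

The regular locus $X^{\mathrm{reg}}$ is open [St, Tag 07PJ]. Put $U=X_K\cup X^{\mathrm{reg}}$. It suffices to choose the sheaves $M_i$ and $M_L$ invertible on $U$. For $M_i$, first extend $L_i$ to a line bundle on $U$ by taking the closure of a divisor, and then extend coherently to $X$.

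For $M_L$, replace $Z$ by the inverse image of the abelian variety $P^0_{\mathrm{red}}$ [G, 3.2]. This scheme is smooth and projective, and has the same $K$-points. Néron's smoothening [BLR, 3.1/3] gives a smooth $R$-scheme $\mathcal Z$ of finite type with generic fibre $Z$ and $\mathcal Z(R)=Z(K)$. The proof of Lemma 5 applies unchanged to this $\mathcal Z$. Since $X^{\mathrm{reg}}\times_R\mathcal Z$ is regular, we can choose $\mathcal M$ invertible on $U\times_R\mathcal Z$. Every $M_L$ is then invertible on $U$.

The final ideal $I$ is now the unit ideal on $U$. As $U$ is normal, $\operatorname{Fit}(\mathcal B)$ is also the unit ideal over $U$. Both blow-ups in the proof of Theorem A are therefore centred outside $U$, and so is their composite. ∎
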